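\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Foliations with the same singular scheme]{Foliations with the same singular scheme on compact complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an arbitrary compact complex surface $M$, and with no positivity assumption, we describe all pairs of foliations with isolated singularities that have the same cotangent sheaf $L$ and the same singular scheme. Either an automorphism of the tangent sheaf $\Theta_M$ carries one to the other, or they come from an Euler sequence for $\Theta_M\otimes L$, as commuting linear vector fields do on the plane. The second case occurs, with $L$ ample, on K3 surfaces and on surfaces of general type. If $\Theta_M\otimes L$ is very ample, it occurs for the general foliation only in degree one on $\PP^2$. In any dimension $n$, we prove that the first case holds whenever $L-2(K_M+(n+1)H)$ is nef and big for some very ample $H$. On smooth hypersurfaces and even-dimensional complete intersections of degree at least three, we prove that the singular scheme determines the foliation for every $L=\mcO(l)$.
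\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Singular points have guided the study of algebraic differential equations since the memoirs of Darboux \cite{Dar} and Poincar\'e \cite{Poi}, who counted them and used them to look for algebraic solutions. The idea that they may determine the equation altogether is much more recent. It is due to G\'omez-Mont and Kempf \cite{GK}, and, where it is valid, it places a space of foliations inside a Hilbert scheme of points. Our aim is to find out where it is valid and why it fails elsewhere.

Let $M$ be a compact connected complex manifold of dimension $n\geq 2$, with tangent sheaf $\Theta_M$. A \emph{foliation} (by curves) with \emph{cotangent sheaf} $L$ is the class $[s]$, up to scalars, of a non-zero section of
\[
 E=\Theta_M\otimes L .
\]
Its \emph{singular scheme} is the zero scheme $Z_s$ of $s$, and it has \emph{isolated singularities} when $Z_s$ is finite. If $\Phi$ is an automorphism of $\Theta_M$, then $s$ and $\Phi(s)$ have the same singular scheme. The problem is to find all the sections with singular scheme $Z_s$. It is the second of the two basic problems singled out in \cite{OP}.

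On $\PP^n$, in degree at least two, only the multiples of $s$ occur. This was shown in \cite{GK} for $Z_s$ reduced and by Campillo and Olivares \cite{CO1,CO2} in general. The latter authors also proved that on a projective manifold only the sections $\Phi(s)$ occur, if $L$ is a sufficiently high power of an ample line bundle \cite{CO2}. Explicit ranges of $L$ were found by Galindo, Monserrat and Olivares for Hirzebruch surfaces \cite{GMO}, and recently by Olivares and Posada-Buritic\'a for complete intersection surfaces \cite{OP}. For distributions of other ranks, see \cite{AC,GP}. The results of \cite{CO2,GMO,OP} are sufficient conditions, obtained from the vanishing of cohomology groups. On a surface the group is $H^1(M,E^*)$, and these results give no information when it is non-zero.

In this paper we treat all compact complex surfaces and all $L$. The model for what can go wrong is given by the diagonal vector fields on $\PP^2$. They share three singular points although $\Theta_{\PP^2}$ is simple, and the endomorphisms that relate them act on the middle term of the Euler sequence. Our main result, Theorem \ref{main}, shows that this is the only mechanism. If $Z_{s'}=Z_s$ and $s'$ is not of the form $\Phi(s)$, then $s$ and $s'$ come from an exact sequence
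\[
 0\rightarrow \mcO^{\oplus (k-2)}\rightarrow \mcJ^*\rightarrow \Theta_M\otimes L\rightarrow 0,\qquad k\geq 3,
\]
where $\mcJ$ is an ideal of $\mcO[t]/(P)$ and $P\in\CC[t]$ has degree $k$. Conversely, every \emph{Euler sequence} of this kind, as defined in Section \ref{S3}, produces such a pair. When $E$ is ample and $Z_s$ is reduced, the sequence is the universal extension of $E$ by a trivial bundle and $\mcJ^*$ is a direct sum of line bundles. When $E$ is very ample, the general foliation is determined by its singular scheme up to automorphisms of $\Theta_M$, with the single exception $(M,L)=(\PP^2,\mcO)$.

Euler sequences exist far from the plane. Remark \ref{examples} gives K3 surfaces on which the singular scheme does not determine the foliation, although $\Theta_M$ is simple and $L$ is very ample. It also gives algebraically integrable foliations of unbounded genus with a common singular scheme.

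We obtain two further results in arbitrary dimension. Theorem \ref{effective} makes the theorem of Campillo and Olivares effective on every projective manifold: it is enough that $L-2(K_M+(n+1)H)$ be nef and big for some very ample $H$. On $\PP^n$ this is the optimal condition, and the coefficient of $K_M$ cannot be lowered. Theorem \ref{ci} removes the restriction on the degree of the foliation from the theorem of \cite{OP}, and covers all smooth hypersurfaces and even-dimensional complete intersections of degree at least three. We do not describe the exceptions in dimension $n\geq3$. Remark \ref{threefold} shows that they are not all of Euler type.

Section \ref{S2} contains preliminaries. In Section \ref{S3} we attach a spectral polynomial and an Euler sequence to a pencil of foliations with fixed singular scheme. The construction combines elementary transformations \cite{Laz} with the idea of a spectral curve \cite{BNR}. For untwisted Euler sequences and their relation with toric varieties, see \cite{Jac}. Section \ref{S4} proves the results in arbitrary dimension, and Section \ref{S5} proves Theorem \ref{main}.

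\subsection{Notation}
We write $\mcO$, $\Omega^p$ and $K_M$ for the structure sheaf, the sheaf of $p$-forms and the canonical sheaf of $M$. Vector bundles are identified with their sheaves of sections, and line bundles are often written additively. The ideal sheaf of $Z$ is $I_Z$, and a finite scheme may be empty. A vector bundle is (very) ample if the tautological line bundle on its projective bundle of quotients is so.

\section{Preliminaries on sections with isolated zeros}\label{S2}

Let $E$ be a vector bundle of rank $n$ on $M$ and let $s$ be a section with finite zero scheme $Z$. A section $s'$ of $E\otimes I_Z$ can be written locally as
\begin{equation}\label{matrix}
 s'=As,
\end{equation}
for a holomorphic matrix $A$. At $z\in Z$ the components of $s$ form a regular sequence, so they give a basis of $I_Z/\mathfrak m_zI_Z$. Hence the value $A_z$ of $A$ at $z$ is a well defined endomorphism of the fibre of $E$. By Nakayama's lemma, $A_z$ is invertible if and only if $Z_{s'}=Z$ near $z$. In particular, if $\Phi\in\End(E)$ and $Z_{\Phi(s)}=Z\neq\emptyset$, then the constant $\det\Phi$ is non-zero and $\Phi$ is an automorphism.

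For any vector bundle $G$, contraction with $s$ gives the Koszul resolution
\begin{equation}\label{koszul}
 0\rightarrow \textstyle\bigwedge^nE^*\otimes G\rightarrow\cdots\rightarrow \bigwedge^2E^*\otimes G\rightarrow E^*\otimes G\rightarrow I_Z\otimes G\rightarrow 0 .
\end{equation}
Its spectral sequence yields the following standard criterion, which is the one used in \cite{CO2,GMO,OP} with $G=E$.

\begin{lemma}\label{criterion}
The space $H^0(I_Z\otimes G)$ has a filtration whose graded pieces are subquotients of $H^q(\bigwedge^{q+1}E^*\otimes G)$, $0\leq q\leq n-1$. If these groups vanish for $q\geq1$, then every section of $I_Z\otimes G$ is $\Phi(s)$ for some morphism $\Phi:E\rightarrow G$.
\end{lemma}

We will combine it with a vanishing statement that does not depend on the number of tensor factors.

\begin{lemma}\label{vanishing}
Let $M$ be projective, let $F$ be a globally generated vector bundle and put $D=\det F$. Let $W$ be a direct summand of a tensor power of $F^*$. If $0\leq i<n$ and $N$ is a line bundle such that $N-iD$ is nef and big, then $H^i(W\otimes N^{-1})=0$.
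\end{lemma}

\begin{proof}
Choose a surjection $V\otimes\mcO\rightarrow F$ with non-zero kernel $F'$, and let $a$ and $b$ be the ranks of $F$ and $F'$. There are exact sequences
\begin{gather*}
 0\rightarrow F'\rightarrow V\otimes\mcO\rightarrow \textstyle\bigwedge^{a-1}F^*\otimes D\rightarrow0,\\
 0\rightarrow F^*\rightarrow V^*\otimes\mcO\rightarrow \textstyle\bigwedge^{b-1}F'\otimes D\rightarrow0 .
\end{gather*}
We prove the vanishing for all tensor products $W$ of copies of $F^*$ and $F'$, and hence for their direct summands. We use induction on $i$ and, for fixed $i$, on the number of factors. For $W=\mcO$ it is the Kawamata--Viehweg theorem, since $D$ is nef. Otherwise write $W=W'\otimes F'$ or $W=W'\otimes F^*$. One of the two sequences gives an exact sequence
\[
 H^{i-1}(W''\otimes D\otimes N^{-1})\rightarrow H^i(W\otimes N^{-1})\rightarrow H^i(W'\otimes N^{-1})^{\oplus\dim V},
\]
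where $W''$ is a direct summand of a product of the same kind. Both ends vanish by induction, because $(N-D)-(i-1)D=N-iD$.
\end{proof}

\section{Representation of pencils of foliations by Euler sequences}\label{S3}

In this section $M$ is a compact connected complex surface and $E$ is any vector bundle of rank two. Let $s$ be a section with finite zero scheme $Z$, and let $s'$ be a section of $E\otimes I_Z$ which is not a scalar multiple of $s$. Then $s\wedge s'\neq0$. Otherwise $s'/s$ would be holomorphic outside $Z$, hence on $M$, hence constant. Let $C$ be the divisor of $s\wedge s'$, which for foliations is their tangency divisor.

Take an indeterminate $t$ and define $\mcQ$ by the exact sequence
\begin{equation}\label{defQ}
 0\rightarrow E^*\xrightarrow{\ \iota\ }\mcO\oplus\mcO t\rightarrow\mcQ\rightarrow0,
 \qquad \iota(\alpha)=\alpha(s')-t\,\alpha(s).
\end{equation}
The sheaf $\mcQ$ is supported on $C$. It has projective dimension at most one, so \emph{it has no non-zero section with finite support}. Outside $Z$ it is generated by the class $[1]$.

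\begin{lemma}\label{theta}
There is a unique endomorphism $\theta$ of $\mcQ$ such that $\theta[1]=[t]$. On an open set where \eqref{matrix} holds, it satisfies $\theta^2-(\tr A)\theta+\det A=0$.
\end{lemma}

\begin{proof}
Two such endomorphisms, defined on the same open set, agree outside $Z$ and therefore everywhere. So it suffices to construct $\theta$ where \eqref{matrix} holds. Put $\chi=\det(t-A)$ and identify $\mcO\oplus\mcO t$ with the ring $\mcO[t]/(\chi)$. The image of $\iota$ is spanned over $\mcO$ by the two entries of the vector $(A-t)s$. The Cayley--Hamilton theorem gives
\[
 t\,(A-t)s\equiv(\tr A-A)(A-t)s \pmod{\chi}.
\]
Hence this image is an ideal, and multiplication by $t$ induces $\theta$.
\end{proof}

Since $M$ is compact, $\End(\mcQ)$ has finite dimension. Thus $\theta$ has a minimal polynomial $P\in\CC[t]$, which we call the \emph{spectral polynomial} of $(s,s')$. If $\mcQ=0$, then $P=1$.

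Let $\Gamma$ be an irreducible component of $C$, of multiplicity $c_\Gamma$. Near a point of $\Gamma\setminus Z$ choose a frame in which $s=(1,0)$, and write $s'=(a,b)$. Then
\begin{equation}\label{local}
 \mcQ=\mcO/(b),\qquad \theta=\text{multiplication by }a,\qquad \ord_\Gamma b=c_\Gamma .
\end{equation}
As $b$ divides $P(a)$, the restriction of $a$ to $\Gamma$ is a root $\lambda$ of $P$. We say that $\Gamma$ \emph{belongs to} $\lambda$. The section $s'-\lambda s$ vanishes along $\Gamma$ to order
\[
 e_\Gamma=\min\{\ord_\Gamma(a-\lambda),c_\Gamma\}\geq1 .
\]
Along the components that do not belong to $\lambda$, the polynomial $P/(t-\lambda)$ annihilates $\theta$. By minimality of $P$, some component belongs to each root.

We now describe the data from which $(E,s,s')$ can be rebuilt. Let $P\in\CC[t]$ be any monic polynomial of degree $k\geq2$. Put $\mcR=\mcO[t]/(P)$ and $\mcR_1=\mcO\oplus\mcO t\subset\mcR$. An \emph{Euler ideal of rank $k$} is a sheaf of ideals $\mcJ\subset\mcR$ such that:
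\begin{itemize}
 \item[(E1)] $\mcJ$ is locally free of rank $k$ over $\mcO$;
 \item[(E2)] $\mcJ+\mcR_1=\mcR$ everywhere, and $\mcJ+\mcO=\mcR$ outside a finite set;
 \item[(E3)] no non-zero element of $\CC[t]/(P)$ is a global section of $\mcJ$.
\end{itemize}
The sheaf $\mcJ\cap\mcR_1$ is the kernel of the surjection $\mcJ\rightarrow\mcR/\mcR_1$, so it is locally free of rank two. Its dual $E_\mcJ$ fits in the \emph{Euler sequence}
\begin{equation}\label{euler}
 0\rightarrow\mcO^{\oplus(k-2)}\rightarrow\mcJ^*\rightarrow E_\mcJ\rightarrow0 .
\end{equation}
It has two sections $s_\mcJ$ and $s'_\mcJ$, defined by $\alpha=\alpha(s'_\mcJ)-t\,\alpha(s_\mcJ)$ for $\alpha$ in $\mcJ\cap\mcR_1$.

\begin{proposition}\label{representation}
Let $(E,s,s')$ be as above, with spectral polynomial $P$ of degree $k$.
\begin{itemize}
 \item[(a)] There is $\Phi\in\End(E)$ with $s'=\Phi(s)$ if and only if $k\leq2$. If moreover $Z_{s'}$ is finite, then $\Phi$ can be chosen invertible.
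 \item[(b)] If $k\geq2$, then $(E,s,s')\cong(E_\mcJ,s_\mcJ,s'_\mcJ)$ for an Euler ideal $\mcJ\subset\mcO[t]/(P)$.
\end{itemize}
Conversely, let $\mcJ\subset\mcO[t]/(P)$ be any Euler ideal.
\begin{itemize}
 \item[(c)] The zero scheme of $s_\mcJ$ is finite, and it equals that of $s'_\mcJ-\lambda s_\mcJ$ whenever $P(\lambda)\neq0$. The spectral polynomial of $(s_\mcJ,s'_\mcJ)$ is $P$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) If $s'=\Phi(s)$, take $A=\Phi$ in Lemma \ref{theta}. The trace and the determinant of $\Phi$ are constant, so $k\leq2$.

Assume $k\leq2$ and let $t^2-pt+q$ be a multiple of $P$. Then $\theta$ makes $\mcQ$ a module over $\mcO[t]/(t^2-pt+q)=\mcO\oplus\mcO t$, and \eqref{defQ} exhibits $E^*$ as an ideal of this ring. Let $\Psi\in\End(E)$ be the transpose of multiplication by $t$ on $E^*$. From
\[
 t\,\iota(\alpha)=q\,\alpha(s)-t\,\alpha(ps-s')
\]
we read $\Psi(s)=ps-s'$. So $s'=\Phi(s)$ for $\Phi=p-\Psi$, and $\Phi\Psi=q$. If $Z_{s'}$ is finite, no component of $C$ belongs to $0$. Then $P(0)\neq0$ and we can choose $q\neq0$.

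(b) Let $\mcJ$ be the kernel of the map $\mcR\rightarrow\mcQ$, $f(t)\mapsto f(\theta)[1]$. The restriction of this map to $\mcR_1$ is the surjection in \eqref{defQ}. This gives (E2) and an exact sequence
\begin{equation}\label{dualeuler}
 0\rightarrow E^*\xrightarrow{\ \iota\ }\mcJ\rightarrow\mcR/\mcR_1\rightarrow0,
\end{equation}
which proves (E1) and identifies the two triples. Condition (E3) is the minimality of $P$.

(c) By (E2), the cokernel of $\mcJ\cap\mcR_1\rightarrow\mcR_1$ is $\mcQ=\mcR/\mcJ$. The structure sheaves of the zero schemes of $s_\mcJ$ and $s'_\mcJ-\lambda s_\mcJ$ are $\mcQ/\mcO[1]$ and $\mcQ/\mcO[t-\lambda]$. The first has finite support by (E2). If $P(\lambda)\neq0$, multiplication by the unit $t-\lambda$ of $\mcR$ induces an isomorphism between them, so they have the same annihilator. Finally, $\theta$ is multiplication by $t$, by the uniqueness in Lemma \ref{theta}. Its minimal polynomial is $P$ by (E3).
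\end{proof}

\begin{remark}\label{split}
Suppose that $P$ has simple roots $t_1,\dots,t_k$. Then $\mcR$ is a product of $k$ copies of $\mcO$, and $\mcJ=\bigoplus\mcO(-C_i)$ for effective divisors $C_i=\{f_i=0\}$. Conditions (E2) and (E3) say that \emph{the $C_i$ are non-zero, no two have a common component and no three have a common point}. The Euler sequence becomes
\begin{equation}\label{spliteuler}
 0\rightarrow\mcO\otimes\Big\{a\in\CC^k:\sum a_i=\sum t_ia_i=0\Big\}\xrightarrow{(a_if_i)}\bigoplus_{i=1}^k\mcO(C_i)\rightarrow E\rightarrow0 .
\end{equation}
The pencil spanned by $s$ and $s'$ consists of the images of the sections $(a_1f_1,\dots,a_kf_k)$, $a\in\CC^k$. The scheme $Z$ is the disjoint union of the schemes $C_i\cap C_j$, $i<j$. The section $s'-t_is$ vanishes on $C_i$, so at $z\in C_i\cap C_j$ the eigenvalues of $A_z$ are $t_i$ and $t_j$.

For $k=3$ the constants $t_i$ play no role. After rescaling the $f_i$, any exact sequence $0\rightarrow\mcO\xrightarrow{(f_i)}\bigoplus_{i=1}^3\mcO(C_i)\rightarrow E\rightarrow0$ with $C_i$ as above has the form \eqref{spliteuler}.
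\end{remark}

\begin{remark}\label{examples}
Let $M$ be a smooth surface in a threefold whose cotangent bundle is a sum of line bundles $N_1\oplus N_2\oplus N_3$. The twisted conormal sequence reads
\[
 0\rightarrow\mcO\rightarrow\bigoplus_{i=1}^3N_i(M)|_M\rightarrow\Theta_M\otimes L\rightarrow0,
 \qquad L=K_M+M|_M .
\]
It is an Euler sequence of rank three as soon as the components of the first map define non-zero divisors $C_i$ that meet pairwise in finite sets. By Proposition \ref{representation}, we then get infinitely many foliations with the same singular scheme which are not related by endomorphisms of $\Theta_M$.

(1) Let $M=\{f=0\}\subset(\PP^1)^3$ be general of tridegree $(2,2,2)$. The vanishing of $f$ and of two of its partial derivatives at a given point imposes three independent conditions on $f$, so the sets $C_i\cap C_j$ are finite. Here $M$ is a K3 surface, $\Theta_M$ is simple and $L=\mcO(2,2,2)$ is very ample. For distinct $a_1,a_2,a_3$, the foliations
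\[
 a_1f_x\,dx+a_2f_y\,dy+a_3f_z\,dz=0
\]
have the same singular scheme, of length $72$.

(2) Let $M$ be a smooth ample divisor in an abelian threefold. The $C_i$ are the preimages of the coordinate lines under the Gauss map, which is finite. Here $L=2K_M$.

(3) Let $\pi:B\rightarrow T$ be a double cover of an elliptic curve with two branch points, and let $z_i:B^3\rightarrow T$ be $\pi$ composed with the $i$-th projection. Let $M$ be a general fibre of $z_1+z_2+z_3$. Then $L=K_M$ is ample, and the forms $dz_1+b\,dz_2$, $b\neq0,1$, have the same singular scheme. For an integer $b\geq2$, the map $z_1+bz_2$ is a first integral. Its general leaf covers an elliptic curve with at least $2b^2$ branch points, so it has genus greater than $b^2$. Thus the singular scheme does not bound the genus of an algebraically integrable foliation, even on a fixed surface. This is a variant of the pencils of Lins Neto \cite{LN}.
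\end{remark}

\section{Global endomorphisms and singular schemes in any dimension}\label{S4}

In this section $M$ is projective of dimension $n\geq2$ and $E=\Theta_M\otimes L$.

\begin{theorem}\label{effective}
Let $H$ be very ample and assume that
\[
 L-2\big(K_M+(n+1)H\big)\quad\text{is nef and big.}
\]
Let $s\in H^0(E)$ have isolated singularities. Then every section $s'$ of $E$ that vanishes on $Z_s$ is $\Phi(s)$ for some $\Phi\in\End(\Theta_M)$. If $Z_{s'}=Z_s$, then $\Phi$ is an automorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{criterion}, the first assertion follows from
\begin{equation}\label{goal}
 H^q(\Omega^{q+1}\otimes\Theta_M\otimes L^{-q})=0,\qquad 1\leq q\leq n-1 .
\end{equation}
If $(M,H)=(\PP^n,\mcO(1))$, then $L$ is ample and \eqref{goal} follows from Bott's formulas. One uses the Euler sequence of $\PP^n$ for $q<n-1$, and $\Omega^n\otimes\Theta_M=\Omega^{n-1}$ for $q=n-1$. In all other cases $K_M+nH$ is nef \cite{Fuj}.

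Let $F$ be the bundle of first jets of $H$. It is globally generated of rank $n+1$, its determinant is $D=K_M+(n+1)H$, and there is an exact sequence
\begin{equation}\label{jets}
 0\rightarrow\Omega^1\rightarrow F(-H)\rightarrow\mcO\rightarrow0 .
\end{equation}
The Koszul complex of the last map gives a right resolution of $\Omega^p$ whose $i$-th term, for $i\geq0$, is
\[
 \textstyle\bigwedge^{p-i}F\otimes H^{i-p}=\bigwedge^{n+1-p+i}F^*\otimes D\otimes H^{i-p}.
\]
Since $\Theta_M=\Omega^{n-1}\otimes K_M^{-1}$, we can tensor the resolutions for $p=q+1$ and $p=n-1$. We get a right resolution of the bundle in \eqref{goal} whose $i$-th term is a sum of bundles $W\otimes N_i^{-1}$, with $W$ as in Lemma \ref{vanishing} and
\[
 N_i=qL-D+(q-1-i)H .
\]
It suffices that $H^{q-i}(W\otimes N_i^{-1})=0$ for $0\leq i\leq q$. This holds by Lemma \ref{vanishing}, because
\[
 N_i-(q-i)D=q(L-2D)+i(D-H)+(q-1)(D+H)
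\]
is nef and big.

Finally, the dual of \eqref{jets} shows that $\Theta_M(D-H)$ is a quotient of $F^*\otimes D=\bigwedge^nF$, so it is globally generated. As $L-D+H$ is ample, $E$ is ample. Then $c_n(E)>0$ by \cite{BG}, so $Z_s\neq\emptyset$. The last assertion now follows from the beginning of Section \ref{S2}.
\end{proof}

\begin{remark}
On $\PP^n$ the hypothesis says that the degree of the foliation is at least two, and the conclusion fails in degree one. In Remark \ref{examples}(2), take $M\in|mH|$ with $H$ very ample and $m$ large. Then $K_M=mH$ and the conclusion fails for $L=2K_M$. So no condition of the form ``$L-aK_M-bH$ is ample'', with constants $a<2$ and $b$, is sufficient for all surfaces.
\end{remark}

For a complete intersection surface of type $(d_1,\dots,d_c)$ with $K_M=\mcO(\kappa)$ and $L=\mcO(l)$, Theorem B of \cite{OP} requires $l>\kappa+\max d_i$. This restriction disappears if, in Lemma \ref{criterion}, one takes for $G$ the twisted tangent bundle of the ambient space. The manifolds in the next statement have no non-zero vector fields, so the assumption $l\geq1$ excludes no foliation.

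\begin{theorem}\label{ci}
Let $M\subset\PP^r$ be a smooth complete intersection of dimension $n\geq2$ and degree at least three. Assume that $n$ is even or that $M$ is a hypersurface. If $l\geq1$ and $s\in H^0(\Theta_M(l))$ has isolated singularities, then the only sections of $\Theta_M(l)$ that vanish on $Z=Z_s$ are the scalar multiples of $s$.
\end{theorem}

\begin{proof}
We may assume that the equations of $M$ have degrees $d_i\geq2$. Put $V=H^0(\mcO(1))$ and $N=\bigoplus\mcO(d_i)$, and write $K_M=\mcO(\kappa)$. Then $\kappa+n=\sum(d_i-1)-1\geq1$. Let $h\in H^1(\Omega^1)$ be the hyperplane class. We use the following theorem of Flenner \cite[Satz 8.11]{Fle}:
\begin{itemize}
 \item[(F)] if $0<q<n$ and $p+q\neq n$, then $H^q(\Omega^p(m))=0$, except that $H^q(\Omega^q)=\CC h^q$.
\end{itemize}

\emph{Step 1: the middle cohomology.} Put $p=\lfloor n/2\rfloor$, and write $H^q_*$ for the graded module formed by the cohomology of all twists. Let $\mcA$ be the kernel of the Jacobian map $V^*\otimes\mcO(1)\rightarrow N$. It is an extension of $\Theta_M$ by $\mcO$, so $\bigwedge^p\mcA\otimes K_M$ is an extension of $\Omega^{n-p}$ by $\Omega^{n-p+1}$. Also, $\bigwedge^p\mcA$ has a right resolution with terms $\bigwedge^{p-j}(V^*\otimes\mcO(1))\otimes\Sym^jN$, $0\leq j\leq p$, and these have no intermediate cohomology. We obtain an exact sequence
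\[
 H^0_*\big((\Sym^pN)(\kappa)\big)\rightarrow H^p_*(\Omega^{n-p})\rightarrow H^{p+1}_*(\Omega^{n-p+1}).
\]
If $n$ is even, the first module is generated in negative degrees. The last one vanishes in positive degrees and has dimension one in degree zero, by (F) or, when $n=2$, by Serre duality. Together with (F) and projective normality, this shows that for every $n$ and $0\leq j<n$ the multiplication map
\begin{equation}\label{mult}
 V\otimes H^j(\Omega^j(m-1))\rightarrow H^j(\Omega^j(m))
\end{equation}
is surjective for $m>0$, and has cokernel of dimension at most one for $m=0$. If $n$ is odd, the last module is zero. So, for a hypersurface of odd dimension and degree $d$, the module $H^p_*(\Omega^{p+1})$ is generated by one element $\xi$ of degree $-\kappa-pd$.

\emph{Step 2: the Koszul groups.} Take $G=\Theta_{\PP^r}|_M(l)$, which contains $E$, and put
\[
 B_q=H^q\big(\textstyle\bigwedge^{q+1}E^*\otimes G\big)=H^q\big(\Omega^{q+1}\otimes\Theta_{\PP^r}(-ql)\big),\qquad 0\leq q\leq n-1.
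\]
The Euler sequence of $\PP^r$ and Serre duality give an exact sequence
\[
 V^*\otimes H^q(\Omega^{q+1}(1-ql))\rightarrow B_q\rightarrow B_q'\rightarrow 0,
\]
where $B'_q$ is dual to the cokernel of \eqref{mult} for $j=n-q-1$ and $m=ql$. The conormal sequence gives $H^0(\Omega^1(1))=0$. Hence $B_0$ is spanned by the inclusion $E\subset G$. For $q\geq1$ we have $B'_q=0$, and so $B_q=0$ unless $n=2q+1$. When $n$ is even, Lemma \ref{criterion} ends the proof.

\emph{Step 3: hypersurfaces of dimension $n=2p+1$.} Modulo the radial field, a polynomial vector field tangent to $M$ is a relation among the partial derivatives of the equation, which form a regular sequence. Therefore
\begin{equation}\label{nofields}
 H^0(\Theta_M(j))=0\quad\text{for }j<d-2 .
\end{equation}
In particular $l\geq d-2$. The generator $\xi$ lies in $H^p(\bigwedge^{p+1}E^*\otimes\mcO(m))$ for
\[
 m=(p+1)(l-d+2)+1,
\]
and Step 2 shows that $B_p=H^0(G(-m))\cdot\xi$.

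We claim that $\xi$ survives in the spectral sequence of \eqref{koszul} with coefficients in $\mcO(m)$. Its differentials lie in subquotients of $H^j(\Omega^j(m-jl))$, $1\leq j\leq p$. By (F), a non-zero differential would be a multiple of $h^j$. As in \cite{CL}, the full Koszul complexes $\bigwedge^\bullet E^*\otimes\mcO(i)$, $i\in\mathbb Z$, have a multiplicative spectral sequence. In it $h$ is a permanent cycle, since $H^1(\mcO(l))=0$. The class $h^n\neq0$ is never a boundary, since $\bigwedge^iE^*=0$ for $i>n$. So no $h^j$ is a boundary, which proves the claim.

Thus $\xi$ is the class of a section $u\in H^0(I_Z(m))$. By Lemma \ref{criterion}, every section of $I_Z\otimes G$ has the form $s'=\lambda s+ug$, with $\lambda\in\CC$ and $g\in H^0(G(-m))$. If $s'$ is a section of $E$ and $u\neq0$, then $g$ is a section of $\Theta_M(l-m)$. Since $l-m=d-3-p(l-d+2)<d-2$, we get $g=0$ from \eqref{nofields}.
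\end{proof}

\begin{remark}\label{threefold}
Euler sequences do not explain all the exceptions in dimension three. Let $S$ be a surface with $\Omega^1_S$ ample and globally generated (see \cite{Deb}). Take $M=S\times\PP^1$ and $L=K_S\boxtimes\mcO(d)$, with $d\geq3$. Then $E=E_1\oplus E_2$ is ample and globally generated, where $E_1=\Omega^1_S\boxtimes\mcO(d)$ and $E_2=K_S\boxtimes\mcO(d+2)$. If $s=(s_1,s_2)$ has isolated singularities, the zero scheme of $s_1$ is a curve $Y\supset Z_s$. Its Koszul resolution gives
\[
 0\rightarrow\mcO_S\boxtimes\mcO(2-d)\rightarrow\Omega^1_S\boxtimes\mcO(2)\rightarrow I_Y\otimes E_2\rightarrow0 .
\]
Hence $h^0(E\otimes I_{Z_s})\geq d-3-3h^{1,1}(S)$, which exceeds $\dim\End(\Theta_M)$ for large $d$. So the first assertion of Theorem \ref{effective} fails for \emph{every} such $s$. However $H^1(E^*)=0$ by the Akizuki--Nakano theorem, and all extensions of $E$ by a trivial bundle split.
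\end{remark}

\section{Foliations on a surface with the same singular scheme}\label{S5}

We return to surfaces and keep the notation $s$, $s'$, $Z$, $C$, $P$ and $\mcJ$ of Section \ref{S3}. We first show that positivity forces the spectral polynomial to have simple roots.

Assume $k=\deg P\geq2$. For a root $\lambda$ of $P$, of multiplicity $\mu$, define
\[
 D_\lambda=\sum_\Gamma e_\Gamma\Gamma,\qquad
 B_\lambda=\sum_\Gamma\max\{c_\Gamma-(\mu-1)e_\Gamma,0\}\,\Gamma,
\]
where $\Gamma$ runs over the components of $C$ that belong to $\lambda$. Thus $D_\lambda$ is the divisorial part of the zero scheme of $s'-\lambda s$. By \eqref{local}, and because $\mcQ$ has no sections with finite support, $\mcO(-B_\lambda)$ is the annihilator of the class of $P/(t-\lambda)$ in $\mcQ$. This class is non-zero, so $B_\lambda\neq0$. The equation $P(\theta)=0$ gives $c_\Gamma\leq\mu e_\Gamma$, so $B_\lambda\leq D_\lambda$.

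\begin{lemma}\label{positive}
Let $M$ be projective, and assume that $E$ is ample or that $M$ has Picard number one. Then $B_\lambda\cdot\Gamma>0$ for every component $\Gamma$ of $B_\lambda$. In particular $B_\lambda$ is nef and $B_\lambda^2>0$.
\end{lemma}

\begin{proof}
Only the ample case needs a proof. Multiplication by $P/(t-\lambda)$ defines a map $\mcO(-B_\lambda)\rightarrow\mcJ$. Its restriction to $\Gamma$ is non-zero, for otherwise $\mcO(-B_\lambda+\Gamma)$ would annihilate the class of $P/(t-\lambda)$. Its composition with $\mcJ\rightarrow\mcR/\mcR_1$ is divisible by the equation of $B_\lambda$, so it vanishes on $\Gamma$. By \eqref{dualeuler} we get a non-zero map $\mcO(-B_\lambda)|_\Gamma\rightarrow E^*|_\Gamma$. Since $E$ is ample, $B_\lambda\cdot\Gamma>0$.
\end{proof}

\begin{proposition}\label{simple}
Under the hypotheses of Lemma \ref{positive}, assume that $Z$ is reduced and $k\geq3$. Then $P$ has simple roots, so that the Euler sequence has the form \eqref{spliteuler}. Moreover $C_i\cdot C_j>0$ for all $i$ and $j$, and \eqref{spliteuler} is the universal extension of $E$ by a trivial bundle. In particular $k=h^1(E^*)+2$.
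\end{proposition}

\begin{proof}
We first exclude the case $P=(t-\lambda)^k$. Dividing $s'-\lambda s$ by the equation of $D_\lambda$, we get a section $\eta$ of $E(-D_\lambda)$ with finitely many zeros. By Lemma \ref{positive}, $D_\lambda\cdot B_\lambda\geq B_\lambda^2>0$. So some component $\Gamma$ of $B_\lambda$ satisfies $D_\lambda\cdot\Gamma>0$. For this component $c_\Gamma>(k-1)e_\Gamma\geq2e_\Gamma$. Hence $s\wedge\eta$ vanishes along $\Gamma$ to order $c_\Gamma-e_\Gamma\geq2$.

At a point $z\in Z\cap\Gamma$ the components $x,y$ of $s$ are local coordinates. The relation $x\eta_2-y\eta_1\in\mathfrak m_z^2$ then forces $\eta(z)=0$. So at every point of $\Gamma$ the components of $\eta$ lie in the ideal generated by those of $s$. On the normalization of $\Gamma$ the two sections are proportional, and $\eta/s$ is a non-zero holomorphic section of $\mcO(-D_\lambda)$. This contradicts $D_\lambda\cdot\Gamma>0$.

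Now let $\lambda$ be any root, of multiplicity $\mu$, and let $\lambda'$ be another one. By Lemma \ref{positive} and the Hodge index theorem, $B_\lambda\cdot B_{\lambda'}>0$. At a common point $z$ of these divisors, both $s'-\lambda s$ and $s'-\lambda's$ have a non-isolated zero. So $z\in Z$, and the eigenvalues of $A_z$ are $\lambda$ and $\lambda'$. We can then diagonalize $A$ near $z$, which gives
\[
 s=(x,y),\qquad s'=(\alpha x,\beta y),\qquad s\wedge s'=(\beta-\alpha)xy,
\]
with $x,y$ local coordinates and $\beta-\alpha$ a unit. Therefore a component $\Gamma$ of $B_\lambda$ through $z$ has $c_\Gamma=1$. As $c_\Gamma>(\mu-1)e_\Gamma$, we conclude that $\mu=1$.

The divisors $B_\lambda$ are now the divisors $C_i$ of Remark \ref{split}, and they are nef and big. Thus $H^0(\mcJ)=H^1(\mcJ)=0$. The connecting map $\CC^{k-2}\rightarrow H^1(E^*)$ of \eqref{dualeuler} is therefore an isomorphism, which means that the extension is universal.
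\end{proof}

The next consequence does not require the vanishing of $H^1(E^*)$.

\begin{corollary}\label{K3}
Let $M$ be a projective surface of Picard number one on which $H^1$ vanishes for every line bundle, and assume that $L^2\neq0$. If $s\in H^0(\Theta_M\otimes L)$ has finite reduced singular scheme $Z$, then every section that vanishes on $Z$ is $\Phi(s)$ for some $\Phi\in\End(\Theta_M)$. In particular, on a projective K3 surface of Picard number one, such a section is a scalar multiple of $s$, whatever $L$ is.
\end{corollary}

\begin{proof}
Otherwise Propositions \ref{representation} and \ref{simple} give an exact sequence
\[
 0\rightarrow\Omega^1\rightarrow\bigoplus L(-C_i)\rightarrow L^{\oplus(k-2)}\rightarrow0 .
\]
Its connecting map onto $H^1(\Omega^1)$ is surjective. So $c_1(L)=\sum g_j\xi_j$, with $g_j\in H^0(L)$ and $\xi_j\in H^1(\Omega^1\otimes L^{-1})$. Every section $g$ of $L$ lifts to the first jet bundle, so $g\,c_1(L)=0$ in $H^1(\Omega^1\otimes L)$. Hence $c_1(L)^2=0$, a contradiction. A projective K3 surface of Picard number one satisfies the hypothesis on $H^1$, has no non-zero vector fields, and has simple tangent sheaf.
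\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $M$ be a compact connected complex surface, let $L$ be a line bundle and put $E=\Theta_M\otimes L$.
\begin{itemize}
 \item[(1)] Let $s,s'\in H^0(E)$ have the same finite singular scheme. Then exactly one of the following holds:
 \begin{itemize}
  \item[(i)] $s'=\Phi(s)$ for an automorphism $\Phi$ of $\Theta_M$;
  \item[(ii)] $(E,s,s')\cong(E_\mcJ,s_\mcJ,s'_\mcJ)$ for an Euler ideal $\mcJ\subset\mcO[t]/(P)$ of rank $k\geq3$, with $P(0)\neq0$.
 \end{itemize}
 Conversely, the sections in {\rm(ii)} always have the same finite singular scheme.
 \item[(2)] Suppose that $E$ is ample and that the singular scheme is reduced. Then, in case {\rm(ii)}, the universal extension of $E$ by a trivial bundle is a sum of $k$ line bundles $\mcO(C_i)$, as in \eqref{spliteuler}. Both $s$ and $s'$ are images of sections $(a_1f_1,\dots,a_kf_k)$ with $a_i\in\CC$.
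 \item[(3)] Suppose that $E$ is very ample and $(M,L)\not\cong(\PP^2,\mcO)$. Then, for general $s\in H^0(E)$, the sections with singular scheme $Z_s$ are exactly the $\Phi(s)$, with $\Phi$ an automorphism of $\Theta_M$.
\end{itemize}
\end{theorem}

\begin{proof}
Statement (1) is Proposition \ref{representation}. Note that $P(0)\neq0$ because $Z_{s'}$ is finite. Statement (2) is Proposition \ref{simple} together with Remark \ref{split}.

We prove (3). Since $E$ is globally generated, there is a dense Zariski open set $U\subset H^0(E)$ on which $Z_s$ is finite and reduced and $V_s=H^0(E\otimes I_{Z_s})$ has constant dimension. These spaces form a vector bundle $\mathcal V\rightarrow U$. It suffices to show that $s'\in\End(E)s$ for general $(s,s')\in\mathcal V$. Indeed, the linear subspace $\End(E)s$ is then equal to $V_s$ for general $s$, and Proposition \ref{representation}(a) provides automorphisms. By Proposition \ref{simple}, we may assume that $Z_s$ has at least three points.

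By very ampleness, $H^0(E)$ maps onto the sum of the fibres of $E$ at any two distinct points. Hence
\[
 \mathcal I=\{(s,z_1,z_2): s\in U,\ z_1,z_2\in Z_s,\ z_1\neq z_2\}
\]
is open in a vector bundle over the complement of the diagonal of $M\times M$. So $\mathcal I$ is irreducible, and it is a finite \'etale cover of $U$. It follows that $\mathcal V\times_U\mathcal I$ is irreducible and finite over $\mathcal V$. On a dense Zariski open subset of it, the greatest common divisor of the characteristic polynomials of $A_{z_1}$ and $A_{z_2}$ has constant degree. Therefore, for general $(s,s')\in\mathcal V$, \emph{this degree is the same for all pairs of distinct points of $Z_s$.}

Fix such a pair $(s,s')$ and suppose that $s'\notin\End(E)s$. By Propositions \ref{representation} and \ref{simple} there is a sequence \eqref{spliteuler} with $k\geq3$. All the sets $C_i\cap C_j$ are non-empty, and on $C_i\cap C_j$ the eigenvalues of $A_z$ are $t_i$ and $t_j$. A point of $C_1\cap C_2$ and a point of $C_1\cap C_3$ share exactly one eigenvalue, so the same is true of any two distinct points of $Z_s$. This excludes $k\geq4$, and it shows that $C_i\cap C_j$ is a single reduced point for $i\neq j$.

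Thus $k=3$, $C_i\cdot C_j=1$ for $i\neq j$, and $C_i^2\geq1$. By the Hodge index theorem the $C_i$ are numerically equivalent and $C_i^2=1$. Since $\det E=C_1+C_2+C_3$ is ample, so is $C_1$, which is then reduced and irreducible. By \eqref{spliteuler}, the line bundle $\mcO(C_1)|_{C_1}$ is a quotient of $E|_{C_1}$. It is therefore very ample of degree one, and $C_1\cong\PP^1$. A surface containing an ample smooth rational curve of self-intersection one is $\PP^2$. Finally $\det E=\mcO(3)$ gives $L=\mcO$, which is the excluded case.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} C. Araujo and M. Corr\^ea, \emph{On degeneracy schemes of maps of vector bundles and applications to holomorphic foliations}, arXiv:1207.5009.

\bibitem{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989), 169--179.

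\bibitem{BG} S. Bloch and D. Gieseker, \emph{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. 12 (1971), 112--117.

\bibitem{CO1} A. Campillo and J. Olivares, \emph{Polarity with respect to a foliation and Cayley--Bacharach theorems}, J. Reine Angew. Math. 534 (2001), 95--118.

\bibitem{CO2} A. Campillo and J. Olivares, \emph{On sections with isolated singularities of twisted bundles and applications to foliations by curves}, Math. Res. Lett. 10 (2003), 651--658.

\bibitem{CL} J. B. Carrell and D. I. Lieberman, \emph{Vector fields and Chern numbers}, Math. Ann. 225 (1977), 263--273.

\bibitem{Dar} G. Darboux, \emph{M\'emoire sur les \'equations diff\'erentielles alg\'ebriques du premier ordre et du premier degr\'e}, Bull. Sci. Math. (2) 2 (1878).

\bibitem{Deb} O. Debarre, \emph{Varieties with ample cotangent bundle}, Compos. Math. 141 (2005), 1445--1459.

\bibitem{Fle} H. Flenner, \emph{Divisorenklassengruppen quasihomogener Singularit\"aten}, J. Reine Angew. Math. 328 (1981), 128--160.

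\bibitem{Fuj} T. Fujita, \emph{On polarized manifolds whose adjoint bundles are not semipositive}, Algebraic Geometry, Sendai 1985, Adv. Stud. Pure Math. 10 (1987), 167--178.

\bibitem{GMO} C. Galindo, F. Monserrat and J. Olivares, \emph{Foliations with isolated singularities on Hirzebruch surfaces}, Forum Math. 33 (2021).

\bibitem{GP} L. Giraldo and A. J. Pan-Collantes, \emph{On the singular scheme of codimension one holomorphic foliations in $\PP^3$}, arXiv:0812.3369.

\bibitem{GK} X. G\'omez-Mont and G. Kempf, \emph{Stability of meromorphic vector fields in projective spaces}, Comment. Math. Helv. 64 (1989), 462--473.

\bibitem{Jac} K. Jaczewski, \emph{Generalized Euler sequence and toric varieties}, Contemp. Math. 162 (1994), 227--247.

\bibitem{Laz} R. Lazarsfeld, \emph{Lectures on linear series}, arXiv:alg-geom/9408011.

\bibitem{LN} A. Lins Neto, \emph{Some examples for the Poincar\'e and Painlev\'e problems}, Ann. Sci. \'Ecole Norm. Sup. (4) 35 (2002), 231--266.

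\bibitem{OP} J. Olivares and D. Posada-Buritic\'a, \emph{Effective results for foliations on smooth projective complete intersection surfaces}, arXiv:2608.09877.

\bibitem{Poi} H. Poincar\'e, \emph{Sur l'int\'egration alg\'ebrique des \'equations diff\'erentielles du premier ordre et du premier degr\'e}, Rend. Circ. Mat. Palermo 5 (1891), 161--191.

\end{thebibliography}

\end{document}
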